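# The Space Complexity of Exact Random Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

How much memory does an exact online sampler need if it may waste only $\varepsilon$ random bits per sample? We show that the answer is $(1+o(1))\log(1/\varepsilon)$ bits, for every nondegenerate finite i.i.d. entropy source. For randomness-recycling samplers on fair bits, the answer is $\log(1/\varepsilon)+\log\log(1/\varepsilon)\pm O(1)$.

We then reduce the problem for any family of finitely supported targets, in both directions, to a rounding problem on the circle. It follows that almost every distribution on $k$ outcomes has optimal space $\big(\frac{k+1}{k+3}+o(1)\big)\log(1/\varepsilon)$. For a fair $d$-sided die, with $d$ not a power of two, the best constant is $1-1/\mu$, where $\mu$ is the irrationality exponent of $\log_2 d$.

## 1. Introduction

### 1.1 The model

Logarithms are to base 2, $H$ is Shannon entropy, and $H_2$ is the binary entropy function. A *source* emits i.i.d. letters with a known law $q$ on $b\ge2$ letters of positive probability. Unless stated otherwise, the source is a fair coin.

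Let $\mathcal D$ be a family of finite-entropy distributions on $\mathbb N$. A *sampler* for $\mathcal D$ has a finite set of states and an initial state $s_0$. In round $n$ it receives a target $p_n\in\mathcal D$. It then runs a decision tree that depends only on $p_n$ and the current state, reads source letters, and halts almost surely. The leaf gives the output $X_n$ and the next state $S_n$.

Samplers must be *exact*: for every sequence of targets, the $X_n$ are independent and $X_n\sim p_n$.

Let $T_n$ be the number of letters read in the first $n$ rounds, and put
$$I_n=\log\frac1{p_n(X_n)},\qquad L_n=H(q)\,\mathbb E T_n-\sum_{i\le n}H(p_i).$$
The *loss rate* is the supremum of $\limsup L_n/n$ over target sequences. Let $N_{\mathcal D}(\varepsilon)$ be the least number of states of a sampler with loss rate at most $\varepsilon$. Write $N_p$ when $\mathcal D=\{p\}$.

The optimal space is $\log N_{\mathcal D}(\varepsilon)$ bits. For fair bits this is the model of [2]. It counts memory kept between rounds and does not restrict computation within a round. Theorem 4 also accounts for time and temporary space.

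### 1.2 Previous results

Knuth and Yao [4] and Han and Hoshi [5] achieve $L_n=O(1)$ with space that grows linearly in $n$. For a fixed target, Kozen and Soloviev [6] achieve loss rate $\varepsilon$ by batching, with space roughly proportional to $1/\varepsilon$.

Draper and Saad [1] obtained an exponential improvement by *randomness recycling*. Their state is a pair $(Z,M)$ with $Z$ uniform on $\{0,\dots,M-1\}$. For rational targets with denominator at most $d$, it takes about $2\log(d/\varepsilon)$ bits. They conjectured an $\Omega(\log(1/\varepsilon))$ lower bound and remarked that "space as small as $\log(1/\varepsilon)$ is conceivable."

Draper, Harris and Saad [3] extended the $(Z,M)$ method to real probabilities, using $O(\log(1/\varepsilon))$ bits. They also achieve $L_n=O(\log n)$ with $O(\log n)$ bits.

Draper and Saad [2] proved the conjecture. Their lower bounds are:

- $\log(1/\varepsilon)$ bits for a sampler that handles all distributions;
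- $(\frac1{k+1}-o(1))\log(1/\varepsilon)$ bits for almost every distribution on $k$ outcomes;
- $(\frac1{5.116201}-o(1))\log(1/\varepsilon)$ bits for Bernoulli$(1/3)$.

None of these matches the upper bounds above in the leading constant. We determine the optimal constant in all three settings, in the last one in terms of an irrationality exponent.

### 1.3 New results

The following definition generalizes the invariant of [1] to nonuniform states. A sampler is *recycling* if its states are partitioned into classes $C$, each carrying a positive probability distribution $\pi_C$, such that:

- $\{s_0\}$ is a class;
- if a round with target $p$ starts from a state with law $\pi_C$, then the output has law $p$;
- in that case, given the output and the new class $C'$, the new state has law $\pi_{C'}$.

In [1], the class is $M$ and $\pi_C$ is uniform.

**Theorem 1 (all targets).**

**(a)** Fix any source $q$, and let $\mathcal D$ consist of all finite-entropy distributions. For $0<\varepsilon\le1/2$,
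$$\frac{H(q)}{\varepsilon}\le N_{\mathcal D}(\varepsilon)\le \frac{C_q}{\varepsilon}\log\frac1\varepsilon .$$
The upper bound is attained by a recycling sampler whose state after each round has a fixed law and is independent of all outputs so far.

**(b)** With fair bits, every $N$-state recycling sampler for $\{\mathrm{Bernoulli}(\theta):\frac13\le\theta\le\frac23\}$ has loss rate at least $\frac12H_2\big(\frac1{32N}\big)$.

So the optimal space is $\log(1/\varepsilon)+O(\log\log(1/\varepsilon))$. Among recycling samplers on fair bits, our construction is optimal up to an additive constant number of bits.

The next result applies to each family of targets separately. A *grid* is a set $\Lambda\subset\mathbb R$ with $0\in\Lambda$ and $\Lambda+1=\Lambda$ whose *size* $|\Lambda\cap[0,1)|$ is finite. Write $\lceil y\rceil_\Lambda$ for the least grid point that is at least $y$. The *counter* on $\Lambda$ adds up the surprisals, rounding upward:
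$$Y_0=0,\qquad Y_n=\lceil Y_{n-1}+I_n\rceil_\Lambda,\qquad \delta_n=Y_n-Y_{n-1}-I_n .$$
The *drift* of $\Lambda$ is the supremum over target sequences of $\limsup\frac1n\sum_{i\le n}\mathbb E\delta_i$, where the $X_i\sim p_i$ are independent. Let $G_{\mathcal D}(\varepsilon)$ be the least size of a grid with drift at most $\varepsilon$.

**Theorem 2 (samplers are counters).** For every family $\mathcal D$ of finitely supported distributions and every $0<\varepsilon\le1/4$,
$$G_{\mathcal D}(\varepsilon)\le N_{\mathcal D}(\varepsilon),\qquad N_{\mathcal D}\big(H_2(\varepsilon)+11\varepsilon\big)\le\big(\log\tfrac1\varepsilon+3\big)\,G_{\mathcal D}(\varepsilon).$$

For irrational $\alpha$, the *irrationality exponent* $\mu(\alpha)\ge2$ is the supremum of all $u$ such that $|\alpha-a/n|<n^{-u}$ for infinitely many fractions $a/n$.

**Theorem 3 (one target).** Put $e_p(\varepsilon)=\log N_p(\varepsilon)/\log(1/\varepsilon)$, and let $\varepsilon\to0$.

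**(a)** For every $k\ge2$ and Lebesgue-almost every distribution $p$ on $k$ outcomes,
$$\lim e_p(\varepsilon)=\frac{k+1}{k+3}.$$

**(b)** If $p$ is uniform on $d$ outcomes and $d$ is not a power of 2, then
$$\limsup e_p(\varepsilon)=1-\frac1{\mu(\log d)} .$$
Moreover, $e_p(\varepsilon)\to\frac12$ if and only if $\mu(\log d)=2$. The same holds for Bernoulli$(1/3)$ with $d=3$.

**(c)** Let $p$ have finite support. If all its probabilities are powers of $1/2$, one state achieves zero loss. Otherwise $\limsup e_p(\varepsilon)\ge1/3$.

For example, a typical biased coin has optimal space $(\frac35+o(1))\log(1/\varepsilon)$. For Bernoulli$(1/3)$, the bound $\mu(\log 3)<5.117$, which follows from [13], places the constant in (b) between $0.5$ and $0.805$.

The leading constant 1 is also attained by an efficient algorithm, with the pointwise guarantee of [1].

**Theorem 4 (an efficient sampler).** For each integer $W\ge1$ there is a sampler for all finitely supported distributions, with at most $(W+1)2^W$ states, such that
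$$\mathbb E[T_n\mid X_1,\dots,X_n]\le\sum_{i\le n}I_i+(W+9)2^{-W}n+2 .$$
Suppose each target is given as a read-only list of $k$ positive integer weights with sum at most $d$. Then the total space, including temporary space, is $W+O(\log W+\log d)$ bits. The expected time per round is polynomial in $k$, $W$ and $\log d$.

For every $\gamma>0$, a variant that keeps $O_\gamma(\log(n+1))$ bits after round $n$ has $L_n\le2+\gamma$ for all $n$.

The last statement essentially matches the Knuth–Yao bound $L_n<2$, in logarithmic space. Unlike [3], it uses exact binary digits of the probabilities, which are available for rational targets.

**Ideas used from elsewhere.** The weights $1/z$ in Section 2 are suggested by Duda's asymmetric numeral systems [7] and by the embezzling states of van Dam and Hayden [8]. The iterated matching there resembles the Garsia–Milne involution principle. The use of a state potential modulo 1 comes from [2]. The refinement step in Section 4 is that of Knuth and Yao [4]. Storing only a position in a binary expansion also appears in the streaming extractor of [9].

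## 2. A universal sampler: proof of Theorem 1(a)

### 2.1 Lower bound

For fair bits this bound is from [2]. Use the constant target Bernoulli$(\theta)$ with $0<\theta<1$.

If an $N$-state sampler reads nothing for $N$ consecutive rounds, it repeats a state and never reads again. Some infinite output sequence then has positive probability, which contradicts exactness. Hence $T_n\ge\lfloor n/N\rfloor$, and the loss rate is at least $H(q)/N-H_2(\theta)$. Let $\theta\to0$.

### 2.2 The interval algorithm

We need a standard property of the algorithm of [5].

**Lemma 5.** Every countable distribution $r$ can be sampled from the source so that the word read has conditional entropy at most $c_q$ given the output. The constant $c_q$ depends only on $q$.

*Proof.* Partition $[0,1)$ into intervals $E_x$ of lengths $r(x)$. Source words correspond to nested intervals whose lengths are their probabilities. Read until the word's interval lies in some $E_x$, and output $x$.

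The parent of a leaf with output $x$ has an endpoint of $E_x$ in its interior. These parents therefore lie on two chains. Each step along a chain multiplies the length by at most $\lambda=\max_a q(a)<1$. A leaf's length is within a constant factor of its parent's.

So for each $j\ge0$, only $O_q(1)$ leaves have conditional probability in $(\lambda^{j+1},\lambda^j]$ given $x$. The conditional entropy is $O_q\big(\sum_j(j+1)\lambda^j\big)=O_q(1)$. ∎

### 2.3 Atoms and a matching

Fix a large integer $K$. An *atom* has a *position* $z\ge K$ and *mass* $1/z$. Put $f(z)=\max(z-K,0)$, and for a distribution $r$ define
$$F_r(z)=f(z)-\sum_a f\big(r(a)z\big).$$
Sums range over the support of $r$. The function $F_r$ is continuous and piecewise linear, and it vanishes on $[0,K]$. Beyond $K$, its slope is
$$\sum_a r(a)\,\mathbf 1[z<K/r(a)]\ge0 .$$
Consequently
$$\int_0^\infty F_r(z)\frac{dz}{z^2}=\int_K^\infty F_r'(z)\frac{dz}z=H(r)\ln2 .$$

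Let $A_r$ contain one atom at position $\max\{z:F_r(z)\le i\}$ for each integer $0\le i<\sup F_r$. Exactly $\lceil F_r(z)\rceil$ of its atoms have position less than $z$. Integrating this count against $dz/z^2$ gives
$$H(r)\ln2\le\operatorname{mass}(A_r)\le H(r)\ln2+1/K.\tag{1}$$

The states of our sampler are the $(b-1)K$ atoms of $A_q$, together with an initial state. Put $Z=\operatorname{mass}(A_q)$ and $\pi(s)=\operatorname{mass}(s)/Z$. For fair bits, $A_q=\{K,\dots,2K-1\}$ and $\pi(s)\propto1/s$.

For a set of atoms $A$, let $r\otimes A$ consist of the atoms $(a,y)$, with $y\in A$, of mass $r(a)\operatorname{mass}(y)$. Given a target $p$, form the disjoint unions
$$U=A_q\sqcup(q\otimes A_p),\qquad V=A_p\sqcup(p\otimes A_q).$$

**Lemma 6.** There is an injection $g$ into $V$, defined on all but at most $b$ atoms of $U$, such that $\operatorname{mass}(g(u))\ge\operatorname{mass}(u)$.

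*Proof.* Expanding the definitions gives
$$F_q(z)+\sum_aF_p(q(a)z)=f(z)-\sum_{a,x}f\big(q(a)p(x)z\big)=F_p(z)+\sum_xF_q(p(x)z).$$
Each sum has finitely many nonzero terms.

The number of atoms of $U$ below position $z$ is the left side with each of its $b+1$ terms rounded up. The number for $V$ is the right side with each term rounded up. So the first count exceeds the second by less than $b+1$, and hence by at most $b$.

List both sets in nondecreasing order of position, as $u_1,u_2,\dots$ and $v_1,v_2,\dots$. Whenever $u_{i+b}$ exists, $v_i$ exists and its position is no greater. Set $g(u_{i+b})=v_i$. ∎

### 2.4 One round

Start with $u$ equal to the current state $S\in A_q$, and repeat:

1. If $g(u)$ is undefined, *fail*.
2. If $g(u)=(x,s')\in p\otimes A_q$, output $x$, move to state $s'$, and stop.
3. If $g(u)=y\in A_p$, read a source letter $a$ and set $u=(a,y)$.

Assume $S\sim\pi$. Each $u\in U$ is reached by at most one history, meaning a starting state and a word. Indeed, atoms of $A_q$ occur only at the start, and the only possible predecessor of $(a,y)$ is $g^{-1}(y)$. Since $g$ does not decrease mass, induction along the history gives
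$$\Pr[u\text{ is reached}]\le\operatorname{mass}(u)/Z .$$

This has three consequences.

- The expected number of letters read is at most $\operatorname{mass}(A_p)/Z$, which is finite by (1). So the loop halts almost surely.
- The failure probability $\eta$ is at most $b/(KZ)=O_q(1/K)$.
- The probability $w(x,s')$ of stopping in step 2 at $(x,s')$ is at most $p(x)\pi(s')$.

On failure, use Lemma 5 to draw the output and the next state from the distribution
$$\big(p(x)\pi(s')-w(x,s')\big)/\eta .$$
The resulting pair $(X,S')$ has law exactly $p\times\pi$. By induction, the sampler is exact, and $S_n\sim\pi$ is independent of $X_1,\dots,X_n$.

From the initial state we first draw $S\sim\pi$ by Lemma 5, at a one-time cost. The sampler is recycling, with classes $\{s_0\}$ and $A_q$.

### 2.5 The loss

Let $\omega$ be the whole word read in a round. Wald's identity gives $H(S,\omega)=H(\pi)+H(q)\mathbb E|\omega|$. The pair $(S,\omega)$ determines $(X,S')$, whose entropy is $H(p)+H(\pi)$. Hence
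$$H(q)\,\mathbb E|\omega|-H(p)=H(S,\omega\mid X,S').$$

If the round does not fail, $(X,S')$ determines $(S,\omega)$. If it fails, there are at most $b$ possible histories before the failure, and Lemma 5 applies to the rest of the word. The loss per round is therefore at most
$$H_2(\eta)+\eta(\log b+c_q)=O_q\!\left(\frac{\log K}K\right).$$
Taking $K$ to be a large constant multiple of $\varepsilon^{-1}\log(1/\varepsilon)$ proves Theorem 1(a). ∎

## 3. The second-order term: proof of Theorem 1(b)

We first note that for a discrete variable $\xi$ with mass function $P$, and for $0<\delta\le1/2$,
$$H(\xi)\ge H_2(\delta)\Pr[P(\xi)\le1-\delta].\tag{2}$$
Indeed, if $\max P\le1-\delta$, then $H(\xi)\ge H_2(\delta)$. Otherwise every outcome counted on the right has probability below $1/2$, and so has surprisal above $1\ge H_2(\delta)$.

Consider an $N$-state recycling sampler, and let $C_n$ be the class of $S_n$. By induction, $S_n$ has law $\pi_{C_n}$ given $C_n$. For $s\in C$ put $\varphi(s)=\log(1/\pi_C(s))$. Let $\omega_n$ be the word read in round $n$, and set
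$$\ell_n=|\omega_n|+\varphi(S_{n-1})-\varphi(S_n)-I_n .$$
Since $\varphi\ge0$ and $\varphi(s_0)=0$, we have $L_n\ge\sum_{i\le n}\mathbb E\ell_i$.

Condition on $C_{n-1}$, and write $P$ for the resulting probabilities. The probability of the observed pair $(S_{n-1},\omega_n)$ can be computed in two ways:
$$2^{-\varphi(S_{n-1})-|\omega_n|}=p_n(X_n)\,P(C_n\mid X_n)\,2^{-\varphi(S_n)}\,P(S_{n-1},\omega_n\mid X_n,S_n).$$
Thus $\ell_n$ is a sum of two conditional surprisals:
$$\ell_n=\log\frac1{P(C_n\mid X_n)}+\log\frac1{P(S_{n-1},\omega_n\mid X_n,S_n)}\ge0 .$$
If both conditional probabilities exceed $1-\delta$, then $\ell_n<2\log\frac1{1-\delta}\le4\delta$. Applying (2) conditionally to each term gives
$$\mathbb E\ell_n\ge H_2(\delta)\Pr[\ell_n\ge4\delta].\tag{3}$$

Take $\delta=1/(32N)$, and suppose $p_1,\dots,p_{n-1}$ have been chosen. Let $p_n=\mathrm{Bernoulli}(\theta)$, with $\theta$ uniform on $[1/3,2/3]$ and independent of $S_{n-1}$. Each of $\log\frac1\theta$ and $\log\frac1{1-\theta}$ has density less than 2 modulo 1.

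Since $|\omega_n|$ is an integer, $\ell_n<4\delta$ implies
$$\Big(\varphi(S_{n-1})-\varphi(s')-\log\frac1{p_n(x)}\Big)\bmod1\in[0,4\delta)$$
for at least one of the $2N$ pairs $(x,s')$. This event has probability at most $2N\cdot4\delta\cdot2=1/2$.

So some fixed $\theta$ gives $\Pr[\ell_n\ge4\delta]\ge1/2$. Choose it as the $n$th target. By (3), the resulting sequence has $L_n\ge nH_2(\delta)/2$ for every $n$. ∎

## 4. Samplers are counters: proofs of Theorems 2 and 4

The counter is *minimal* in the following sense. If $Y'_0=0$, $Y'_n\in\Lambda$ and $Y'_n\ge Y'_{n-1}+I_n$ for all $n$, then $Y'_n\ge Y_n$ for all $n$. This follows by induction, and it holds even if $Y'_n$ depends on future outputs.

### 4.1 From a sampler to a grid

Discard unreachable states. Let $\varphi(s)$ be the infimum of $T_n-\sum_{i\le n}I_i$ over all finite runs ending in $s$, with any targets from $\mathcal D$.

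A single run has probability $2^{-T_n}$. By exactness, this is at most $\prod_i p_i(X_i)$. Hence $\varphi\ge0$, and the empty run shows that $\varphi(s_0)=0$. Appending a transition to a run shows that
$$\varphi(S_n)\le\varphi(S_{n-1})+(T_n-T_{n-1})-I_n .$$

Let $\Lambda=\{j-\varphi(s):j\in\mathbb Z,\ s\text{ a state}\}$. Its size is at most the number of states. The sequence $Y'_n=T_n-\varphi(S_n)$ lies in $\Lambda$ and satisfies $Y'_n\ge Y'_{n-1}+I_n$.

By minimality, $T_n\ge Y'_n\ge Y_n$ on every run. Taking expectations gives $L_n\ge\sum_{i\le n}\mathbb E\delta_i$. This proves $G_{\mathcal D}(\varepsilon)\le N_{\mathcal D}(\varepsilon)$.

### 4.2 Binary digits as a random state

For $m>0$ write $m=\sum_{j\in D(m)}2^{-j}$, using the terminating expansion when there is one. Put $D(0)=\emptyset$. Define a distribution on $D(m)$ by $\nu_m(j)=2^{-j}/m$.

**Lemma 7.**

**(i)** If $J\sim\nu_m$, then $\mathbb EJ\le\log(1/m)+2$.

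**(ii)** One can draw $J\sim\nu_m$ using $R$ fair bits, where $\mathbb ER\le4$ and $\mathbb E[R\mid J]\le J-\log(1/m)+5$.

**(iii)** Let $m=m_1+\dots+m_t$ with $m_i\ge0$. Given $J\sim\nu_m$, one can generate a pair $(i,J^*)$ by reading exactly $J^*-J$ bits, so that each $(i,j)$ with $j\in D(m_i)$ has probability $2^{-j}/m$.

*Proof.* Parts (i) and (ii) are invariant under doubling $m$, so assume $1\le m<2$ for them.

(i) We have $\sum_{j\in D(m)}(j-1)2^{-j}\le-1+\sum_{j\ge2}(j-1)2^{-j}=0$. Hence $\mathbb EJ\le1\le\log(1/m)+2$.

(ii) Toss until the first head. If this takes $j+1$ tosses and $j\in D(m)$, return $j$. Otherwise repeat. A trial costs 2 bits on average and succeeds with probability $m/2\ge1/2$, so $\mathbb ER\le4$. The failed trials are independent of $J$, so $\mathbb E[R\mid J]\le J+1+4$.

(iii) Lay intervals of lengths $2^{-j}$, $j\in D(m)$, along $[0,m)$ in decreasing order of length. These are the maximal dyadic intervals contained in $[0,m)$.

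Do the same with the digits of all the $m_i$ together. This gives a second partition of $[0,m)$ into dyadic intervals, which must refine the first.

Start in the interval of the first partition indexed by $J$. Use fair bits to choose successive halves until an interval of the second partition is reached. Each such interval is reached with probability equal to its length divided by $m$. ∎

### 4.3 From a grid to a sampler

Fix a grid $\Lambda$. The sampler maintains $m=2^{-Y_n}$ and an integer $J_n$. The invariant is that $J_n\sim\nu_m$ given the outputs so far. Initially $m=1$ and $J_0=0$.

Given a target $p$, define for each $x$ in its support
$$m_x=2^{-\lceil\log(1/(mp(x)))\rceil_\Lambda},\qquad r_x=mp(x)-m_x\ge0 .$$
Apply Lemma 7(iii) to $m=\sum_xm_x+\sum_xr_x$. This selects a digit $J^*$ of some $m_x$ or $r_x$. Output $x$ and replace $m$ by $m_x$. Then:

- if the digit belongs to $m_x$, the new $J$ is $J^*$;
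- if it belongs to $r_x$, *reset*: draw the new $J\sim\nu_{m_x}$ by Lemma 7(ii).

The output $x$ has conditional probability $(m_x+r_x)/m=p(x)$. In both cases the new $J$ has law $\nu_{m_x}$. So the procedure is exact and preserves the invariant.

Put $\beta_i=1-2^{-\delta_i}$, so that $\beta_i\le\min(\delta_i,1/2)$. We claim that
$$\mathbb E[T_n\mid X_1,\dots,X_n]\le\sum_{i\le n}I_i+2+\sum_{i\le n}\big(H_2(\beta_i)+7\beta_i\big).\tag{4}$$

Let $R_i$ be the cost of the reset in round $i$, if there is one. Telescoping gives
$$T_n=J_n+\sum_{i\le n:\ \text{round }i\text{ resets}}(J_i^*-J_i+R_i).$$
Given the outputs, $\mathbb EJ_n\le Y_n+2$ by Lemma 7(i).

Let $\Xi_i$ record whether round $i$ resets and, if it does, the value of $J_i^*$. Given $X_1,\dots,X_i$, the law of $J_i$ does not depend on $\Xi_i$. Later outputs depend only on $(Y_i,J_i)$ and fresh bits. So conditioning on them does not change the law of $\Xi_i$.

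Therefore, given all $n$ outputs, round $i$ resets with probability $r_x/(m_x+r_x)=\beta_i$, where $x=X_i$. In that case $J_i^*\sim\nu_{r_x}$, and
$$\mathbb EJ_i^*\le\log\frac1{r_x}+2=Y_i+\log\frac{1-\beta_i}{\beta_i}+2 .$$
Given $J_i$, the cost $R_i$ is independent of later outputs. So Lemma 7(ii) bounds the conditional mean of $R_i-J_i$ by $5-Y_i$.

Round $i$ thus contributes at most $\beta_i\big(\log\frac{1-\beta_i}{\beta_i}+7\big)$ to the sum. Now (4) follows from
$$Y_n=\sum_{i\le n}(I_i+\delta_i),\qquad \delta_i+\beta_i\log\frac{1-\beta_i}{\beta_i}=H_2(\beta_i).$$

**Making the state set finite.** The procedure is invariant under $(m,J)\mapsto(2m,J-1)$. We may therefore store $m$ normalized to $[1,2)$, with $J\ge0$. The number of possible values of $m$ is the size of $\Lambda$.

Let $W=\lceil\log(1/\varepsilon)\rceil$. If $J>W$, store only a symbol meaning "large". At the start of the next round, redraw $J$ from $\nu_m$ conditioned on $J>W$, by applying Lemma 7(ii) to the tail of the expansion of $m$.

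This leaves the law of $J$ given the outputs unchanged. It adds at most $4\cdot2^{-W}\le4\varepsilon$ to the expected cost of each round. There are now at most $W+2$ states for each value of $m$.

If $\Lambda$ has drift at most $\varepsilon$, then (4) and the concavity of $H_2$ bound the loss rate by $H_2(\varepsilon)+7\varepsilon+4\varepsilon$. This proves Theorem 2. ∎

### 4.4 Proof of Theorem 4

Let $\Lambda$ consist of all $y$ such that $2^{-y}$ has at most $W+1$ significant binary digits. Its size is $2^W$, and $m_x$ is simply $mp(x)$ truncated to $W+1$ significant digits.

After normalization, $0\le J\le W$ always holds, so the "large" symbol is not needed. Also $\beta_i<2^{-W}$. The entropy bound follows from (4) and $H_2(\beta)\le\beta\log(e/\beta)$.

**Implementation.** The digits of $m_x$ and $r_x$ together are the digits of $mp(x)$. Let $c_\ell$ be the number of $x$ with $\ell\in D(mp(x))$. Lemma 7(iii) becomes the following loop.

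1. Set $\ell=J$ and $z=\sum_{0\le i<J}2^{J-i}\big(\mathbf 1[i\in D(m)]-c_i\big)$.
2. While $z\ge c_\ell$, set $z\leftarrow2(z-c_\ell)+(\text{a fresh bit})$ and then $\ell\leftarrow\ell+1$.
3. Select the $(z+1)$st outcome $x$ with $\ell\in D(mp(x))$, and put $J^*=\ell$.

Here $z2^{-\ell}$ is the offset of the current interval within the part of $[0,m)$ not covered by digits of level less than $\ell$. That part has length less than $2k\,2^{-\ell}$, so $0\le z<2k$. It follows that the loop reads $t$ or more bits with probability at most $2k\,2^{-t}$.

Step 1 is evaluated by Horner's rule. The intermediate values are $\lfloor2^im\rfloor-\sum_x\lfloor2^imp(x)\rfloor\in[0,k)$. Note that $k\le d$.

It remains to compute digits in small space. Write $m=A/2^W$ and $p(x)=a_x/d'$, with $d'\le d$.

- Any bit of $Aa_x$ can be recomputed by schoolbook multiplication in $O(\log d+\log W)$ space. Long division by $d'$, fed with these bits, gives any digit of level $\ell\le W$ in the same space.
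- For $\ell\ge W$, the digit depends only on $2^{\ell-W}Aa_x\bmod2d'$.
- Beyond level $W+\lceil\log d\rceil$, every digit causes a reset. There we keep only $2^{\ell-W}\bmod2d'$ in place of $\ell$.

The register $A$ is updated in place, by one multiplication and one division by numbers of $O(\log d)$ bits. In a reset, a trial is abandoned after $W+1$ tails, which only lowers its cost. This proves the space and time bounds.

**Bounded total loss.** The proof of (4) allows a different grid in each round. In round $i$ use
$$W_i=W_0+\lceil\log i+3\log\log(i+1)\rceil .$$
For large enough $W_0$, we have $\sum_i(W_i+9)2^{-W_i}\le\gamma$. The state and the round number take $O_\gamma(\log(n+1))$ bits. ∎

## 5. One target: proof of Theorem 3

Fix $p$ with $k$ outcomes of positive probability, and put $\alpha_x=\log(1/p(x))$. By Theorem 2, $e_p(\varepsilon)$ and $\log G_p(\varepsilon)/\log(1/\varepsilon)$ have the same lower limit and the same upper limit. It therefore suffices to study grids.

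The exponent in (a) arises as follows. During $R$ rounds, the total surprisal has about $R^{(k+1)/2}$ likely values. A grid of that size can follow it exactly for $R$ rounds and then round once, by about $R^{-(k+1)/2}$. This suggests a drift of $R^{-(k+3)/2}$. We prove both bounds from one equidistribution lemma.

### 5.1 Equidistribution

Define
$$\psi(h)=\sum_xp(x)e^{2\pi ih\alpha_x},\qquad \sigma(Q)=\min_{1\le h\le Q}|1-\psi(h)|,$$
where $h$ ranges over integers. Put $B_n=I_1+\dots+I_n$.

We use the Erdős–Turán inequality [10, Chapter 1]. For a random point $B$ of $\mathbb R/\mathbb Z$, an arc $E$ and a positive integer $Q$, it states that
$$\big|\Pr[B\in E]-|E|\big|\le\frac1{Q+1}+3\sum_{h=1}^Q\frac{|\mathbb Ee^{2\pi ihB}|}h .$$

**Lemma 8.** Suppose $\sigma(Q)>0$, and let $R(Q)=\lceil4/\sigma(Q)\rceil\cdot\lceil\log(3Q^2)\rceil$. There is a random time $\tau\le R(Q)$, independent of the outputs, such that every arc $E$ satisfies
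$$\big|\Pr[B_\tau\bmod1\in E]-|E|\big|\le2/Q .$$

*Proof.* Put $u=\lceil4/\sigma(Q)\rceil$ and $t=\lceil\log(3Q^2)\rceil$. Let $\tau$ be a sum of $t$ independent uniform elements of $\{0,\dots,u-1\}$. For $1\le h\le Q$,
$$|\mathbb Ee^{2\pi ihB_\tau}|=\left|\frac{1-\psi(h)^u}{u(1-\psi(h))}\right|^t\le2^{-t}\le\frac1{3Q^2}.$$
Apply the Erdős–Turán inequality. ∎

**Proposition 9 (lower bound).** Every grid of size at most $N$ has drift at least
$$\frac{c\,\sigma(8N)}{N\log(2N)},$$
where $c>0$ is an absolute constant.

*Proof.* Assume $\sigma(8N)>0$, and apply Lemma 8 with $Q=8N$. Start the counter at any grid point $y$.

The points at distance less than $1/(4N)$ below a grid point, including the grid points themselves, form at most $N$ arcs modulo 1. The probability that $y+B_\tau$ lies in one of them is at most
$$N\Big(\frac1{4N}+\frac2Q\Big)=\frac12 .$$
Otherwise the counter, which is a grid point at least $y+B_\tau$, has accumulated rounding error at least $1/(4N)$ by time $\tau$.

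So every block of $R(8N)$ rounds contributes at least $1/(8N)$ in expectation. Finally, $R(8N)=O(\log(2N)/\sigma(8N))$. ∎

**Proposition 10 (upper bound).** Suppose $\sigma(Q)\ge c_0Q^{-\kappa}$ for all $Q$, where $c_0,\kappa>0$. For every large $Q$ there is a grid of size at most $Q^{\kappa(k+1)/2+o(1)}$ and drift $O(Q^{-1-\kappa})$.

*Proof.* Let $R=\max(R(Q),\lceil Q^\kappa\rceil)=O(Q^\kappa\log Q)$. Let $\mathcal V$ be the set of $v\in\mathbb Z_{\ge0}^k$ whose coordinate sum $n$ is at most $R$ and which satisfy
$$|v_x-np(x)|\le\sqrt R\log R\quad\text{for every }x .$$
Call a block of $R$ outputs *typical* if the count vector of each of its prefixes lies in $\mathcal V$. By Hoeffding's inequality, a block is atypical with probability $\zeta\le2kRe^{-2\log^2R}$. This decays faster than every power of $1/Q$.

Define
$$\Lambda_0=\{v\cdot\alpha:v\in\mathcal V\}+\mathbb Z,\qquad\Lambda=\Lambda_0+\Lambda_0 .$$
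Then $\mathbb Z\subset\Lambda_0\subset\Lambda$. The size of $\Lambda$ is at most
$$|\mathcal V+\mathcal V|\le(2R+1)(4\sqrt R\log R+1)^{k-1}=Q^{\kappa(k+1)/2+o(1)}.$$

By Lemma 8, every arc of length $3/Q$ contains $B_\tau\bmod1$ with probability at least $1/Q>\zeta$. In a typical block, $B_\tau\in\Lambda_0$. Hence every interval of length $3/Q$ meets $\Lambda_0$.

Now define a comparison sequence $Y'$ that lies in $\Lambda_0$ at the start of each block.

- In a typical block, add the surprisals without rounding. The partial sums stay in $\Lambda$. At the last step, round up to $\Lambda_0$, at a cost of at most $3/Q$.
- In an atypical block, round up to an integer at every step, at a total cost of at most $R$.

By minimality of the counter, the drift of $\Lambda$ is at most $3/(QR)+\zeta=O(Q^{-1-\kappa})$. ∎

### 5.2 Almost every distribution

We use the following theorem, due to Vaughan and Velani [11] for $k=2$ and to Huang [12, Theorem 1] for $k\ge3$.

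> Let $\Gamma\subset\mathbb R^k$ be a compact smooth hypersurface, possibly with boundary, whose Gaussian curvature is bounded away from zero. Fix $\gamma>0$. For $Q\ge2$ and $0<\delta<1/2$, the number of pairs $(a,h)\in\mathbb Z^k\times\{1,\dots,Q\}$ with $\operatorname{dist}_\infty(a/h,\Gamma)\le\delta/h$ is $O_{\Gamma,\gamma}(\delta Q^k+Q^{k-1+\gamma})$.

**Lemma 11.** Let $2/(k+1)<\kappa<1$. For almost every $p$ there is $c_0>0$ such that $\sigma(Q)\ge c_0Q^{-\kappa}$ for all $Q$.

*Proof.* It suffices to treat $p$ in a compact subset of the open simplex. Implied constants may depend on this subset.

The vector $\alpha$ lies on the hypersurface $\sum_x2^{-\alpha_x}=1$. This is a level set of a function with nonzero gradient and positive definite Hessian, so its Gaussian curvature never vanishes. Let $\Gamma$ be a compact piece of it containing all the relevant $\alpha$ in its interior.

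Let $Q$ be large and put $\delta=Q^{-\kappa}$. Suppose that $|1-\psi(h)|\le\delta$ for some integer $h\in[Q,2Q]$. Write $h\alpha_x=a_x+t_x$, with $a_x\in\mathbb Z$ and $|t_x|\le1/2$.

Taking real parts and using $1-\cos2\pi t\ge8t^2$ gives $t_x=O(\sqrt\delta)$ for every $x$. Taking imaginary parts then gives $\sum_xp(x)t_x=O(\delta)$. Hence
$$\sum_x2^{-a_x/h}=\sum_xp(x)2^{t_x/h}=1+O(\delta/h).$$
Translating $a/h$ by $O(\delta/h)$ along $(1,\dots,1)$ therefore puts it on $\Gamma$. By the quoted theorem with $\gamma<1-\kappa$, there are $O(\delta Q^k)$ possible pairs $(a,h)$.

Each pair confines $\alpha$, and hence $p$, to a set of diameter $O(\sqrt\delta/Q)$. So the set of such $p$ has measure
$$O\Big(\delta Q^k\,(\sqrt\delta/Q)^{k-1}\Big)=O\big(Q^{1-\kappa(k+1)/2}\big).$$
This is summable over $Q=2^j$. By the Borel–Cantelli lemma, almost every $p$ satisfies $|1-\psi(h)|\ge h^{-\kappa}$ for all large $h$.

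Finally, $\alpha_1$ is irrational for almost every $p$, and then $\psi(h)\ne1$ for every $h\ge1$. ∎

**Proof of Theorem 3(a).** Lemma 11 and Propositions 9 and 10 give, for almost every $p$,
$$\frac1{1+\kappa}\le\liminf e_p(\varepsilon)\le\limsup e_p(\varepsilon)\le\frac{\kappa(k+1)/2}{1+\kappa}.$$
Let $\kappa$ decrease to $2/(k+1)$ along a sequence. Both outer expressions tend to $(k+1)/(k+3)$. ∎

### 5.3 Dice

**Proof of Theorem 3(b).** All the $\alpha_x$ are congruent modulo 1 to the irrational number $\alpha=\log d$. We claim that
$$G_p(\varepsilon)=\text{the least denominator of a fraction in }[\alpha,\alpha+\varepsilon].\tag{5}$$

If $a/n$ lies in this interval, the grid $\frac1n\mathbb Z$ has drift at most $\varepsilon$. Conversely, on any grid the counter modulo 1 evolves deterministically. It enters a cycle whose length $n$ is at most the size of the grid. Around the cycle, $n\alpha+\sum\delta_i$ is an integer $a$, so the drift is $a/n-\alpha$. This proves (5).

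Write $\mu=\mu(\alpha)$.

*Lower bound.* Let $1<u<\mu$. Take a fraction with $|\alpha-a/n|<n^{-u}$, and set $\varepsilon=\frac12|\alpha-a/n|$. Every fraction in $[\alpha,\alpha+\varepsilon]$ is different from $a/n$ and within $3\varepsilon$ of it. Its denominator is therefore at least
$$\frac1{3\varepsilon n}=\Omega\big(\varepsilon^{-(1-1/u)}\big).$$
There are arbitrarily small such $\varepsilon$, so $\limsup e_p\ge1-1/\mu$.

*Upper bound.* If $\mu=\infty$, use $G_p(\varepsilon)\le\lceil1/\varepsilon\rceil$. Otherwise let $u>\mu$, so that $|\alpha-a/n|\ge cn^{-u}$ for some $c>0$ and all fractions.

Put $g=G_p(\varepsilon)-1$, which is positive for small $\varepsilon$. By (5), $[\alpha,\alpha+\varepsilon]$ lies strictly between two consecutive Farey fractions of order $g$. Let their denominators be $n\le n'$. Since $n+n'>g$, their distance is $1/(nn')\le2/(ng)$.

Thus $cn^{-u}\le2/(ng)$, which gives $n=\Omega(g^{1/(u-1)})$. Hence
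$$\varepsilon<\frac2{ng}=O\big(g^{-u/(u-1)}\big).$$
Letting $u$ decrease to $\mu$ gives $\limsup e_p\le1-1/\mu$.

Equation (5) also gives $\varepsilon\ge c\,G_p(\varepsilon)^{-u}$, so $\liminf e_p\ge1/\mu$. Therefore $e_p\to1/2$ exactly when $\mu=2$. ∎

### 5.4 Every distribution

**Proof of Theorem 3(c).** If all the $\alpha_x$ are integers, a prefix code with these lengths is a one-state sampler with zero loss.

Otherwise some $\alpha_x$ is irrational. To see this, suppose they are all rational with common denominator $n$. The numbers $1,2^{1/n},\dots,2^{(n-1)/n}$ are linearly independent over $\mathbb Q$. Since every term of $\sum_x2^{-\alpha_x}=1$ is a positive rational multiple of one of them, every $\alpha_x$ must be an integer.

Fix an irrational $\alpha_x$, and let $n$ be a large denominator of one of its continued-fraction convergents. For $1\le h<n$, the distance from $h\alpha_x$ to the nearest integer exceeds $1/(2n)$. Taking real parts as in Lemma 11 gives $\sigma(n-1)\ge2p(x)/n^2$.

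Put $N=\lfloor(n-1)/8\rfloor$. By Proposition 9 and Theorem 2, every sampler with at most $N$ states has loss rate $\Omega_p(1/(N^3\log N))$. This holds for infinitely many $N$, so $\limsup e_p\ge1/3$. ∎

## 6. What remains open

For unrestricted samplers that handle all targets, our bounds differ by $\log\log(1/\varepsilon)+O(1)$ bits. Theorem 1(b) closes this gap only for recycling samplers on fair bits. We do not know whether a sampler outside that class can do better.

For specific targets, numerical exponents depend on open Diophantine questions. By Theorem 3(b), finding the best space constant for a three-sided die is equivalent to finding the irrationality exponent of $\log_23$.

## References

1. T. L. Draper and F. A. Saad. Efficient online random sampling via randomness recycling. *SODA 2026*, 2473–2511. arXiv:2505.18879.
2. T. L. Draper and F. A. Saad. Space–entropy lower bounds for random sampling. arXiv:2607.14503, 2026.
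3. T. L. Draper, D. G. Harris and F. A. Saad. Online random sampling with real probabilities. arXiv:2607.13828, 2026.
4. D. E. Knuth and A. C. Yao. The complexity of nonuniform random number generation. In *Algorithms and Complexity: New Directions and Recent Results*, 357–428, 1976.
5. T. S. Han and M. Hoshi. Interval algorithm for random number generation. *IEEE Trans. Inform. Theory* 43, 1997.
6. D. Kozen and M. Soloviev. Coalgebraic tools for randomness-conserving protocols. *J. Log. Algebr. Methods Program.*, 2022. arXiv:1807.02735.
7. J. Duda. Asymmetric numeral systems: entropy coding combining speed of Huffman coding with compression rate of arithmetic coding. arXiv:1311.2540, 2013.
8. W. van Dam and P. Hayden. Universal entanglement transformations without communication. *Phys. Rev. A* 67, 2003.
9. R. Blume-Kohout, S. Croke and D. Gottesman. Streaming universal distortion-free entanglement concentration. arXiv:0910.5952, 2009.
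10. H. L. Montgomery. *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis*. AMS, 1994.
11. R. C. Vaughan and S. Velani. Diophantine approximation on planar curves: the convergence theory. *Invent. Math.* 166, 2006. arXiv:math/0602225.
12. J.-J. Huang. The density of rational points near hypersurfaces. *Duke Math. J.* 169, 2020. arXiv:1711.01390.
13. Q. Wu and L. Wang. On the irrationality measure of log 3. *J. Number Theory* 142, 2014.
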